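\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Primary pseudoperfect numbers modulo $288$]{Primary pseudoperfect numbers modulo $288$: a conjecture of Sondow and MacMillan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations $\sum 1/x_i\pm 1/\prod x_i\in\Z$, whose prime solutions include the primary pseudoperfect numbers and the Giuga numbers.  In 2017, Sondow and MacMillan conjectured that a primary pseudoperfect number which is divisible by $6$ and has $r$ prime factors is congruent to $6+36(r-2)$ modulo $288$.  We prove this conjecture, along with its analogue for Giuga numbers.

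The proof rests on quadratic reciprocity, and it does not need the factors to be prime.  In that generality the modulus $288$ is best possible.  The same method shows that the number of prime factors of an odd primary pseudoperfect number is a multiple of $8$, and that an odd solution of Zn\'am's problem has at least sixteen terms.
\end{abstract}

\maketitle

\section{Introduction}

An integer $K>1$ is a \emph{primary pseudoperfect number} (or PPN) if
\[
\sum_{p\mid K}\frac1p+\frac1K=1,
\]
where $p$ runs over primes.  Such a number is necessarily squarefree, and the first few are $2$, $6$, $42$, $1806$, and $47058$.  Butske, Jaje, and Mayernik \cite{BJM} showed by computation that for each $r\leq 8$ there is exactly one PPN with $r$ prime factors, which we call $K_r$.  Wang \cite{Wang} recently found examples $K_9$ and $K_{10}$ with nine and ten prime factors.  It is not known whether the list is infinite, or whether it contains an odd number.

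Sondow and MacMillan \cite{SM} noticed that $K_2,K_3,\ldots,K_8$ leave the remainders
\[
6,\ 42,\ 78,\ 114,\ 150,\ 186,\ 222
\]
on division by $288$.  They conjectured \cite[Conjecture 2]{SM} that if $K$ is any PPN with $r$ prime factors, and $6\mid K$, then
\begin{equation}\label{Eq:Conj}
K\equiv 6+36(r-2)\pmod{288}.
\end{equation}
They proved this congruence modulo $36$, where the dependence on $r$ disappears.  Wang checked that $K_9$ and $K_{10}$ also satisfy \eqref{Eq:Conj}.

It turns out that primality is irrelevant to this pattern, so we work with the following larger class of objects.

\begin{definition}
Let $n=x_1x_2\cdots x_r$, where $r\geq 1$ and each \emph{factor} $x_i$ is an integer greater than $1$.  Suppose that
\begin{equation}\label{Eq:Basic}
\sum_{i=1}^{r}\frac{1}{x_i}+\frac{\eps}{n}=y
\end{equation}
for some $\eps\in\{1,-1\}$ and some $y\in\Z_{\geq 1}$.  We call $x_1x_2\cdots x_r$ a \emph{Zn\'am factorization} if $\eps=1$, and a \emph{Giuga factorization} if $\eps=-1$.  Its \emph{length} is $r$, its \emph{value} is $y$, and it is \emph{odd} if $n$ is odd.
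\end{definition}

\begin{example}
The PPNs are the numbers whose prime factorization is a Zn\'am factorization of value $1$.  Zn\'am's problem asks for integers $x_i>1$ such that each $x_i$ is a proper divisor of $n/x_i+1$, and any solution gives a Zn\'am factorization.  The solutions with at most eight terms have been enumerated, and none is odd; see Brenton and Vasiliu \cite{BV}.
\end{example}

\begin{example}
Giuga factorizations are the Giuga sequences of Borwein, Borwein, Borwein, and Girgensohn \cite{BBBG}.  When all of the factors are prime, as in $2\cdot3\cdot5$ or $2\cdot3\cdot11\cdot13$, the product is called a \emph{Giuga number}.
\end{example}

Our main result is Theorem \ref{MainTheorem}.  It says that when $2$ is one of the factors, the residue of $n$ modulo $32$ and the residue of $r-y$ modulo $8$ determine each other.  The conjectured congruence \eqref{Eq:Conj} is a special case.  (A rewording of the conjecture in \cite{SM}, read literally, also asserts that every PPN other than $2$ is divisible by $6$.  We do not prove that assertion, which would rule out odd PPNs.)

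There is a companion congruence for odd factorizations.  The recent preprint \cite{Giuga26} on Giuga's conjecture also argues modulo $8$ with the number of factors congruent to $3$ modulo $4$, and we claim no priority for the special case of odd Giuga numbers.

The paper is arranged as follows.  Section \ref{Section:Prelim} introduces the derivative of a factorization, and shows that \eqref{Eq:Conj} cannot be obtained by reducing the defining equation to a fixed modulus.  In Section \ref{Section:Reciprocity} we recover the length of an odd, pairwise coprime factorization, modulo $8$, from its product and its derivative.  We apply that formula to even factorizations in Section \ref{Section:Even}, where the conjecture is proved, and to odd factorizations in Section \ref{Section:Odd}.  Section \ref{Section:Higher} treats a second pattern from \cite{SM}, this one modulo $128$, and closes with some questions.

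\section{Preliminaries and a local barrier}\label{Section:Prelim}

The \emph{derivative} of a factorization $n=x_1\cdots x_r$ into positive integers is
\[
D:=\sum_{i=1}^{r}\frac{n}{x_i}.
\]
The empty factorization has product $1$ and derivative $0$.  When the factors are prime, $D$ is the usual arithmetic derivative $n'$.  Equation \eqref{Eq:Basic} says that $yn-D=\eps$, and so it forces $\gcd(n,D)=1$.

\begin{prop}\label{Prop:Coprime}
For each $i$ we have $D\equiv n/x_i\pmod{x_i}$.  If $\gcd(n,D)=1$, then the factors are pairwise coprime.
\end{prop}
\begin{proof}
Each term $n/x_j$ with $j\neq i$ is a multiple of $x_i$.  A prime dividing two of the factors divides every term $n/x_j$, and hence it divides both $n$ and $D$.
\end{proof}

One might hope to derive \eqref{Eq:Conj} by reducing the equation $K'+1=K$ to a well-chosen modulus.  The next result shows that this will not work.

\begin{prop}\label{Prop:Barrier}
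Let $K$ be a PPN with $r$ prime factors, and let $M\in\Z_{\geq1}$.  There is a squarefree multiple $n$ of $K$, with $r+4$ prime factors, such that
\[
n\equiv K\pmod M\qquad\text{and}\qquad n'+1\equiv n\pmod M.
\]
\end{prop}
\begin{proof}
By Dirichlet's theorem there are four distinct primes, not dividing $K$, that are congruent modulo $M$ to $1$, $1$, $-1$, and $-1$.  Their product $Q$ satisfies $Q\equiv1$ and $Q'\equiv0\pmod M$.  Taking $n=KQ$, we get $n\equiv K$ and $n'=K'Q+KQ'\equiv K-1\pmod M$.
\end{proof}

Increasing $r$ by $4$ changes the right side of \eqref{Eq:Conj} by $144$.  Thus no fixed modulus suffices, and a proof has to distinguish a positive factor congruent to $-1$ from the number $-1$ itself.  Quadratic reciprocity makes this distinction.  (The residues $1,1,-1,-1$ are used in \cite{Wang} to construct local solutions.  Testing proof strategies against negative or composite factors is a technique used for odd perfect numbers in \cite{BYU}.)

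\section{Counting factors by quadratic reciprocity}\label{Section:Reciprocity}

We write $\jac ab$ for the Jacobi symbol, with $\jac a1=1$.  If $a$ and $b$ are coprime odd integers and $b>0$, the reciprocity law states that
\begin{equation}\label{Eq:QR}
\jac ab=(-1)^{(a-1)(b-1)/4}\jac{b}{|a|}.
\end{equation}
We will also use, several times, the fact that for $\chi\in\{1,-1\}$ and $j\in\Z$,
\begin{equation}\label{Eq:Flip}
2(-1)^j\chi\equiv 2\chi+4j\pmod 8.
\end{equation}

\begin{prop}\label{Prop:Count}
Let $x_1,\ldots,x_k$ be pairwise coprime, odd, positive integers, with product $B$ and derivative $D$.  Suppose that exactly $t$ of them are congruent to $3$ modulo $4$.  Then
\begin{equation}\label{Eq:Symbol}
\jac DB=(-1)^{\binom t2}
\end{equation}
and
\begin{equation}\label{Eq:Count}
k\equiv BD-B-1+2\jac DB\pmod 8.
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{Prop:Coprime},
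\[
\jac DB=\prod_{i=1}^k\jac{B/x_i}{x_i}=\prod_{i<j}\jac{x_j}{x_i}\jac{x_i}{x_j}.
\]
By \eqref{Eq:QR}, a pair $i<j$ contributes $-1$ exactly when $x_i\equiv x_j\equiv3\pmod4$.  This gives \eqref{Eq:Symbol}.

Now write $x_i=1+2u_i$, so that exactly $t$ of the $u_i$ are odd.  Expanding the product, we find
\[
B\equiv1+2\sum_iu_i+4\sum_{i<j}u_iu_j\equiv1+2\sum_iu_i+4\binom t2\pmod8.
\]
Odd squares are congruent to $1$ modulo $8$, so
\[
BD=\sum_ix_i\left(\frac{B}{x_i}\right)^2\equiv\sum_ix_i=k+2\sum_iu_i\pmod8.
\]
Subtracting, we obtain $BD-B\equiv k-1-4\binom t2\pmod 8$.  Finally, \eqref{Eq:Symbol} and \eqref{Eq:Flip} give $2\jac DB\equiv2+4\binom t2\pmod8$.  Adding the last two congruences yields \eqref{Eq:Count}.
\end{proof}

\begin{example}
For $B=3\cdot5\cdot7$ we have $D=71$ and $\jac{71}{105}=-1$.  The right side of \eqref{Eq:Count} is $7347$, which is congruent to $3$ modulo $8$.
\end{example}

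Formula \eqref{Eq:Count} may be compared with the theorem of Stickelberger and Swan \cite{Swan}, which reads off the parity of the number of irreducible factors of a squarefree polynomial over a finite field from its discriminant.

\section{Even factorizations and the proof of the conjecture}\label{Section:Even}

For a Zn\'am or Giuga factorization the derivative is a linear function of the product, and so the right side of \eqref{Eq:Count} can be evaluated.

\begin{thm}\label{MainTheorem}
Let $n=x_1\cdots x_r$ be a Zn\'am or Giuga factorization of value $y$, and suppose that one of the factors is $2$.  Then
\[
n\equiv\begin{cases}
2+4(r-y)\pmod{32}&\text{in the Zn\'am case},\\
6-4(r-y)\pmod{32}&\text{in the Giuga case}.
\end{cases}
\]
If another factor is $3$, then
\[
n\equiv\begin{cases}
6+36(r-y-1)\pmod{288}&\text{in the Zn\'am case},\\
30-36(r-y-2)\pmod{288}&\text{in the Giuga case}.
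\end{cases}
\]
\end{thm}
\begin{proof}
By Proposition \ref{Prop:Coprime}, the $k=r-1$ factors other than $2$ are odd and pairwise coprime.  Let $B$ be their product and $D$ their derivative.  Multiplying \eqref{Eq:Basic} by $n=2B$ gives
\begin{equation}\label{Eq:Even}
2D=(2y-1)B-\eps.
\end{equation}
Put $h=(B^2-1)/8$, so that $\jac2B=(-1)^h$.  From \eqref{Eq:Even} we have
\[
2BD=(2y-1)(1+8h)-\eps B\equiv2y-1+8h-\eps B\pmod{16}.
\]
The same equation gives $2D\equiv-\eps\pmod B$, and hence $\jac DB=(-1)^h\jac{-\eps}B$.  By \eqref{Eq:Flip},
\[
4\jac DB\equiv4\jac{-\eps}B+8h\pmod{16}.
\]
Double \eqref{Eq:Count} and substitute these two congruences.  The terms $8h$ cancel modulo $16$, leaving
\[
2(r-1)\equiv2y-3-(\eps+2)B+4\jac{-\eps}B\pmod{16}.
\]

{\bf Case 1:} $\eps=1$.  Since $\jac{-1}B\equiv B\pmod4$, the last term is congruent to $4B$ modulo $16$.  Therefore $B\equiv1+2(r-y)\pmod{16}$.

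{\bf Case 2:} $\eps=-1$.  The last term equals $4$, and so $B\equiv3-2(r-y)\pmod{16}$.

In each case, doubling gives the stated congruence for $n$ modulo $32$.

If $3$ is a factor, then Proposition \ref{Prop:Coprime}, applied to the whole factorization, shows that $n/3\equiv-\eps\pmod3$.  Hence $n\equiv6\pmod9$ in Case 1, and $n\equiv3\pmod 9$ in Case 2.  The stated residues modulo $288$ thus agree with $n$ modulo both $32$ and $9$.
\end{proof}

Taking $\eps=y=1$, with prime factors, settles the conjecture of Sondow and MacMillan.

\begin{cor}
If $K$ is an even PPN with $r$ prime factors, then $K\equiv4r-2\pmod{32}$.  If $6\mid K$, then $K\equiv6+36(r-2)\pmod{288}$.
\end{cor}

\begin{example}
For Giuga numbers the progression runs backwards.  The Giuga numbers $30$, $858$, $1722$, $66198$, and $2214408306$ have value $1$, and they have $3$, $4$, $4$, $5$, and $6$ prime factors.  Their remainders modulo $288$ are $30$, $282$, $282$, $246$, and $210$.
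\end{example}

The theorem also restricts the individual factors.

\begin{cor}\label{Cor:FourDividesS}
In a Zn\'am factorization of value $1$ having $2$ as a factor, and in particular in the prime factorization of an even PPN, the number of factors congruent to $1$ modulo $4$ is a multiple of $4$.
\end{cor}
\begin{proof}
Keep the notation of the previous proof, and let $t$ count the factors congruent to $3$ modulo $4$.  We have $B\equiv2k+1\pmod{16}$ and $B\equiv(-1)^t\pmod4$, so $t\equiv k\pmod2$.  By \eqref{Eq:Symbol} and \eqref{Eq:Even}, the number $\binom t2$ is even exactly when $\jac{-2}B=1$.  This happens exactly when $B\equiv1,3\pmod8$, that is, when $k\equiv0,1\pmod4$.  Thus $\binom t2\equiv\binom k2\pmod2$.  The parities of $j$ and $\binom j2$ determine $j$ modulo $4$, so $4$ divides $k-t$.
\end{proof}

\section{Odd factorizations}\label{Section:Odd}

When every factor is odd, the product drops out of the congruence, and only a condition on the length remains.  This is still true when the integer $y$ is replaced by a fraction with odd denominator.

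\begin{thm}\label{Thm:Odd}
Let $R$ be an odd, positive integer, let $c\in\Z$, and let $\eps\in\{1,-1\}$.  If $x_1,\ldots,x_k$ are odd, positive integers satisfying
\begin{equation}\label{Eq:Port}
\sum_{i=1}^k\frac1{x_i}+\frac{\eps}{Rx_1\cdots x_k}=\frac cR,
\end{equation}
then
\[
k\equiv R(c-\eps)-2+2\jac{\eps c}R\pmod8.
\]
\end{thm}
\begin{proof}
Let $B$ and $D$ be the product and derivative of the $x_i$, so that $cB-RD=\eps$.  Then $B$ is coprime to both $D$ and $R$, and the $x_i$ are pairwise coprime by Proposition \ref{Prop:Coprime}.  Put $A=-\eps R$.  Reducing the equation $cB-RD=\eps$ modulo $B$, modulo $R$, and modulo $8$, we get
\[
\jac DB=\jac AB,\qquad\jac BR=\jac{\eps c}R,\qquad BD\equiv Rc+AB\pmod8.
\]
Now \eqref{Eq:Count} reads
\[
k\equiv Rc+(A-1)B-1+2\jac AB\pmod8.
\]
Let $j=(A-1)(B-1)/4$.  Then $(A-1)B=A-1+4j$, while \eqref{Eq:QR} and \eqref{Eq:Flip} give $2\jac AB\equiv2\jac BR+4j\pmod8$.  The two terms $4j$ cancel modulo $8$, and the result follows.
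\end{proof}

\begin{cor}\label{Cor:Odd}
{\bf (1)} An odd Zn\'am factorization of length $r$ and value $y$ has $r\equiv y-1\pmod8$ and $r\geq16$.  In particular, an odd solution of Zn\'am's problem has at least sixteen terms, and the number of prime factors of an odd PPN is one of $16,24,32,\ldots$.

{\bf (2)} An odd Giuga factorization of length $r$ and value $y$ has $r\equiv y+1\pmod8$, and either $r=10$ or $r\geq18$.
\end{cor}
\begin{proof}
The congruences are the case $R=1$, $c=y$ of Theorem \ref{Thm:Odd}.

The factors are odd and pairwise coprime, so they can be ordered with $x_i\geq p_i$, where $p_i$ is the $i$th odd prime.  For $r=1,2,\ldots,8$, the integer $p_1\cdots p_r\bigl(1-\sum_{i\leq r}1/p_i\bigr)$ takes the values
\[
2,\ 7,\ 34,\ 269,\ 2342,\ 24799,\ 215926,\ 116453.
\]
Each exceeds $1$, so the left side of \eqref{Eq:Basic} is less than $1$ when $r\leq8$.  Since $p_9=29$, it is less than $1+9/29$ when $9\leq r\leq17$.  Hence if $r\leq17$, then $r\geq9$ and $y=1$.  The congruences now force $r=16$ in part (1), and $r=10$ in part (2).
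\end{proof}

The congruences in Corollary \ref{Cor:Odd} have a second explanation, in terms of star-shaped intersection matrices like those that Brenton and Hill \cite{BH} attach to such equations.  Take the symmetric matrix with diagonal $x_1,\ldots,x_r,y$, with ones elsewhere in the last row and column, and with zeros in all other places.  It has determinant $\eps$ and signature $r+\eps$.  When every $x_i$ is odd, the last basis vector $w$ satisfies $w\cdot v\equiv v\cdot v\pmod2$ for all integer vectors $v$.  A lemma of van der Blij \cite{vdB} says that for any such vector in a unimodular lattice, $w\cdot w$ is congruent to the signature modulo $8$.  Here this reads $y\equiv r+\eps\pmod8$.

\begin{example}
Wang \cite{Wang} deduces the infinitude of PPNs from a local-to-global hypothesis for \eqref{Eq:Port}, with $\eps=1$.  It predicts that a solution consisting of one prime $p>3$ can be replaced by a solution consisting of five larger primes.  By Theorem \ref{Thm:Odd} this is never possible when $R$ is odd, as for $(R,c,p)=(13,2,7)$, because $5\not\equiv1\pmod8$.  Wang's induction uses only even values of $R$, to which this obstruction does not apply.
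\end{example}

\section{Higher powers of two, and some questions}\label{Section:Higher}

Sondow and MacMillan also observed that for $2\leq r\leq8$,
\begin{equation}\label{Eq:128}
K_r\equiv\begin{cases}
6+4(r-2)\pmod{128}&\text{if $r$ is even},\\
42+20(r-3)\pmod{128}&\text{if $r$ is odd},
\end{cases}
\end{equation}
and they asked for an explanation.  We can say exactly when this pattern holds modulo $64$.

\begin{prop}\label{Prop:64}
Let $n=x_1\cdots x_r$ be a Zn\'am factorization of value $1$ having $2$ as a factor.  Suppose that $s$ of the factors are congruent to $1$ modulo $4$, and that $f$ of them are congruent to $5$ modulo $8$.  Then
\[
(2r-3)n\equiv2+4(-1)^r+8s+32f\pmod{64}.
\]
Consequently, $n$ agrees with the right side of \eqref{Eq:128} modulo $64$ if and only if $s/4+f$ is even.
\end{prop}
\begin{proof}
We work in the $2$-adic integers.  Let $x_1,\ldots,x_k$ be the odd factors, so that $k=r-1$, and let $B$ be their product.  Write $1/x_i=\pm(1+4u_i)$, with the plus sign exactly when $x_i\equiv1\pmod4$.  Let $U$ be the sum of all the $u_i$, and let $V$ be the sum of those that go with a plus sign.  Since $1/x_i\equiv x_i\pmod8$, we have $V\equiv f\pmod2$.  By Corollary \ref{Cor:FourDividesS} we have $4\mid s$.

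Equation \eqref{Eq:Basic} gives
\[
\frac1B=1-2\sum_{i=1}^k\frac1{x_i}=1+2k-4s+8U-16V.
\]
On the other hand, multiplying the numbers $1/x_i$ together gives $1/B\equiv(-1)^k(1+4U)\pmod{16}$, and so $8U\equiv2(-1)^k/B-2\pmod{32}$.  Substitute this above and multiply by $B$.  As $4s$ and $16V$ are multiples of $16$, we reach
\[
(2k-1)B\equiv1-2(-1)^k+4s+16f\pmod{32}.
\]
Doubling proves the first claim.

If $r$ is even, then $(2r-3)(4r-2)=8r(r-2)+6\equiv6\pmod{64}$.  If $r$ is odd, then $(2r-3)(20r-18)=40r^2-96r+54\equiv-2\pmod{64}$.  Since $2r-3$ is invertible modulo $64$, the second claim follows.
\end{proof}

The factorizations listed in \cite{SM,Wang} give $(s,f)=(0,0)$ for $K_2,\ldots,K_6$ and for $K_8$, and they give $(s,f)=(4,3)$ for $K_7$, $K_9$, and $K_{10}$.  In each case $s/4+f$ is even.  This can fail once composite factors are allowed.  Among the known solutions of Zn\'am's problem (see \cite{BV}) are the following, each of value $1$.
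\begin{itemize}
\item[(1)] $2\cdot3\cdot7\cdot47\cdot395$
\item[(2)] $2\cdot3\cdot7\cdot47\cdot415\cdot8111$
\item[(3)] $2\cdot3\cdot7\cdot53\cdot209\cdot10589\cdot19651\cdot86321$
\end{itemize}
To check them, note that if a list with product $N$ has reciprocal sum $1-a/N$, then adjoining $x$ replaces $(a,N)$ by $(ax-N,Nx)$.  Starting from $(a,N)=(1,42)$, the successive values of $a$ are $5,1$ for the first list; $5,101,1$ for the second; and $11,73,307763,1121487887,1$ for the third.

Factorization (3) has $(s,f)=(4,2)$, and its product is $62$ modulo $64$, whereas \eqref{Eq:128} predicts $30$.  Factorization (2) has $s=f=0$, but its product is $86$ modulo $128$, whereas \eqref{Eq:128} predicts $22$.  Thus, unlike \eqref{Eq:Conj}, the pattern \eqref{Eq:128} could only be proved for all PPNs by using the primality of the factors.  In fact, the modulus in Theorem \ref{MainTheorem} cannot be enlarged.

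\begin{prop}
Let $M\in\Z_{\geq 1}$.  Suppose that, among Zn\'am factorizations of value $1$ having $2$ and $3$ as factors, the product modulo $M$ depends only on the length.  Then $M$ divides $288$.
\end{prop}
\begin{proof}
Three such factorizations of length five are (1), $2\cdot3\cdot7\cdot43\cdot1807$, and $2\cdot3\cdot11\cdot23\cdot31$.  So $M$ divides both
\[
779730-47058=2^9\cdot3^3\cdot53\qquad\text{and}\qquad3263442-47058=2^{10}\cdot3^2\cdot349,
\]
and hence it divides $2^9\cdot3^2$.  Comparing (3) with $K_8\equiv30\pmod{64}$ shows that $64\nmid M$.
\end{proof}

Our methods leave the following questions open.
\begin{itemize}
\item Is there an even PPN for which $s/4+f$ is odd?  By Proposition \ref{Prop:64}, it would break the pattern \eqref{Eq:128}.
\item Is there an odd Zn\'am factorization of length $16$, the first length allowed by Corollary \ref{Cor:Odd}?  If its product were $n$, then adjoining the factors $n+2$ and $(n^2+2n-1)/2$ would give an odd Giuga factorization of length $18$.
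\end{itemize}

\end{document}
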